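\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainlemma}[theorem]{Main Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\emb}{\hookrightarrow}
\newcommand{\nemb}{\not\hookrightarrow}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\iK}{\mathcal{K}}
\newcommand{\Baire}{\mathcal{B}_1(\RR)}

\begin{document}

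\title{Chains of Baire class 1 functions and a partial order on the Cantor set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elekes and Stepr\=ans proved that every linear order with an $\RR$-special
partition tree embeds into the pointwise ordered set $\Baire$ of Baire class 1
functions. This applies to special Aronszajn lines and, under Martin's Axiom,
to all linear orders of size less than $2^\om$ containing neither $\om_1$ nor
$\om_1^*$. We give a short proof of this theorem.

The functions we use are the characteristic functions of initial segments of
one explicit $F_\sigma$ partial order on the Cantor set. The same partial order
also gives a short proof that the universal linear order of Elekes and
Vidny\'anszky embeds into $\Baire$.
\end{abstract}

\section*{Introduction}

\begin{definition}
An \textbf{embedding} of a partial order $\PP$ into a partial order $\PP'$ is a
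map $\varphi$ with $\varphi(p)<\varphi(q)$ whenever $p<q$. If there is one, we
write $\PP\emb\PP'$. A tree that embeds into $\PP'$ is called
\textbf{$\PP'$-special}.
\end{definition}

Let $\Baire$ be the set of pointwise limits of sequences of continuous
functions $\RR\to\RR$, where $f<g$ means that $f\le g$ everywhere and $f\neq g$.
The study of its chains is motivated by a problem of Laczkovich.

\begin{problem}\label{p:L}
Which linear orders embed into $\Baire$?
\end{problem}

Kuratowski \cite[24.III.2']{Kur} showed that $\om_1$ and its reverse $\om_1^*$
do not, and Komj\'ath \cite{Ko} showed that Souslin lines do not. Komj\'ath and
Kunen asked whether some Aronszajn line does. This was settled by the main
theorem of Elekes and Stepr\=ans
\cite[Main Lemma 1.2, Theorems 3.1 and 3.2]{ES}, which we now state. Here
$\iK(\RR)$ stands for the compact subsets of $\RR$ under reverse inclusion, and
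partition trees are recalled in Section \ref{s:trees}.

\begin{theorem}[Elekes--Stepr\=ans]\label{main}
Let $\LL$ be a linear order.
\begin{enumerate}[(1)]
\item If $\LL$ has an $\RR$-special or $\iK(\RR)$-special partition tree, then
$\LL\emb\Baire$.
\item If $\LL$ is a special Aronszajn line, that is, an Aronszajn line with a
$\QQ$-special partition tree, then $\LL\emb\Baire$.
\item If Martin's Axiom holds and $|\LL|<2^\om$, then $\LL\emb\Baire$ iff
$\om_1,\om_1^*\nemb\LL$.
\end{enumerate}
All these embeddings can be chosen to have characteristic functions as values.
\end{theorem}

We know of two earlier approaches. In \cite{ES} a transfinite recursion turns an
embedding of the tree into $\RR$ into a tree of compact sets in which
incomparable nodes are disjoint. A union of these sets is then assigned to each
point of $\LL$, and it is shown to be $F_\sigma$ and $G_\delta$ by rewriting it
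as a transfinite difference of closed sets. Later Elekes and Vidny\'anszky
\cite{EV} solved Problem \ref{p:L} by finding a linear order $\UU$ with
$\Baire\emb\UU\emb\Baire$, and derived the earlier results from this. The half
needed for Theorem \ref{main} is $\UU\emb\Baire$. They prove it by a case
analysis of several pages, using transfinite differences of closed subsets of
the hyperspace of $[0,1]^2$.

Our proof needs no tree of compact sets, no transfinite differences, and no
recursion beyond the definition of a partition tree. It rests on the following
observation. If a point is comparable with all others in an $F_\sigma$ partial
order, then the points below it and the points not below it both form $F_\sigma$
sets. In Section \ref{s:ML} we define such an order on the subsets of $\QQ$, in
which every well-ordered set is comparable with all other sets. In Section
\ref{s:trees} we code the points of $\LL$ by well-ordered sets, and in Section
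\ref{s:con} we read off Theorem \ref{main}. Section \ref{s:univ}, which is not
needed for that theorem, deduces $\UU\emb\Baire$ from the same lemma. We close
with a question in Section \ref{s:open}.

Several ingredients are old. Partition trees and the tree of well-ordered
subsets of $\QQ$ go back to Kurepa (see \cite{To}), and Todor\v{c}evi\'c
\cite{To2} represented trees of sets of rationals by Baire class 1 functions for
a different purpose. Our partial order is a relaxation of Hausdorff's
lexicographic partial order \cite{Ha}. Describing a point by the nodes at which
it goes to the right is taken from \cite{ES}, and passing through one fixed
linear order is the strategy of \cite{EV}.

Recall that if both $A\subseteq\RR$ and its complement are $F_\sigma$, then the
characteristic function $\chi_A$ is in $\Baire$. Indeed, write the two sets as
increasing unions of closed sets $F_n$ and $H_n$, and take continuous functions
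equal to $1$ on $F_n$ and to $0$ on $H_n$. Parts (1) and (2) use no other result.
Part (3) also uses, as in \cite{ES}, Kuratowski's theorem and the specialisation
theorem of \cite{BM}.

\section{The main lemma}\label{s:ML}

Fix a one-to-one enumeration $\{r_n : n\in\NN\}$ of $\QQ$, and identify each
$x\subseteq\QQ$ with the point $\sum_{r_n\in x}2/3^{n+1}$ of the Cantor set
$\CC\subseteq\RR$. For every $q\in\QQ$ the sets $\{x\in\CC : q\in x\}$ and
$\{x\in\CC : q\notin x\}$ are closed.

\begin{definition}
For $x,y\subseteq\QQ$ put $x\prec y$ if there is a rational $q$, called a
\textbf{witness}, such that
\[
q\in y\setminus x \quad\text{and}\quad x\cap(-\infty,q)\subseteq y.
\]
A set $y\subseteq\QQ$ is \textbf{tame} if there is no infinite strictly
decreasing sequence whose terms lie alternately in $y$ and in $\QQ\setminus y$.
Let $\WW$ be the family of tame sets, equipped with $\prec$.
\end{definition}

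Clearly every well-ordered subset of $\QQ$ is tame.

\begin{mainlemma}\label{ML}
$\WW$ is a linear order, and it embeds into the set of characteristic functions
in $\Baire$.
\end{mainlemma}

\begin{proof}
First we check that $\prec$ is a strict partial order on $\CC$. It is obviously
irreflexive. Let $p$ witness $x\prec y$ and let $q$ witness $y\prec z$. Then
$p\neq q$, since $p\in y$ and $q\notin y$. If $p<q$ then $p\in y$ gives $p\in z$,
and if $q<p$ then $q\notin y$ gives $q\notin x$. In both cases
$\min(p,q)\in z\setminus x$. Each element of $x$ below $\min(p,q)$ is in $y$ and
hence in $z$, so $x\prec z$.

Next, a tame set $y$ is comparable with every $x\in\CC\setminus\{y\}$. Otherwise
below each element of $y\setminus x$ there is an element of $x\setminus y$, and
vice versa. Starting from a rational at which $x$ and $y$ differ, we obtain a
decreasing sequence contradicting tameness. In particular, $\WW$ is linear.

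For $y\in\WW$ put
\[
A^y=\{x\in\CC : x\prec y\},\qquad B^y=\{x\in\CC : y\prec x\}.
\]
Both sets are $F_\sigma$: there are countably many possible witnesses, and once
the witness is fixed, the condition on $x$ only requires it to omit,
respectively contain, certain rationals. By the previous two paragraphs
\[
\RR\setminus A^y=(\RR\setminus\CC)\cup\{y\}\cup B^y,
\]
which is also $F_\sigma$. Hence $\chi_{A^y}\in\Baire$. If $y\prec z$, then
$A^y\subseteq A^z$ by transitivity, and $y\in A^z\setminus A^y$. So
$y\mapsto\chi_{A^y}$ is an embedding.
\end{proof}

\section{Special partition trees}\label{s:trees}

A \textbf{partition tree} $\TT$ of a nonempty linear order $\LL$ consists of
nonempty convex subsets of $\LL$ under reverse inclusion. Its root is $\LL$. The
immediate successors of a node $I$ with $|I|\ge2$ are two sets $I_0$ and $I_1$
that partition $I$, with $I_0$ to the left of $I_1$. The nodes on a limit level
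are the nonempty intersections of the branches through the earlier levels.
Whenever we write $I_0$ or $I_1$, it is understood that $|I|\ge 2$.

Thus the nodes containing a given point form a well-ordered chain, and a node
properly contained in $I$ is contained in $I_0$ or $I_1$. For $k<l$ in $\LL$, the
intersection $I$ of all nodes containing both points is itself a node, and it is
the unique node with $k\in I_0$ and $l\in I_1$. We say that it
\textbf{separates} $k$ and $l$.

\begin{lemma}\label{code}
If $\LL$ has an $\RR$-special partition tree, then $\LL\emb\WW$.
\end{lemma}

\begin{proof}
Let $\varphi\colon\TT\to\RR$ be an embedding of such a tree. For each node $I$
with $|I|\ge2$ choose a rational $q_I$ with
\[
\varphi(I)<q_I<\min(\varphi(I_0),\varphi(I_1)).
\]
Then $J\supsetneq I$ implies $q_J<\varphi(I)<q_I$. Therefore, for each
$l\in\LL$, the set
\[
x^l=\{q_I : l\in I_1\}
\]
is well-ordered, and so it is tame.

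Let $k<l$, and let $I$ separate them. We show that $q_I$ witnesses
$x^k\prec x^l$. Clearly $q_I\in x^l$. Consider any element $q_J\le q_I$ of $x^k$,
where $k\in J_1$. The nodes $I$ and $J$ are comparable, as both contain $k$, and
distinct, as $k\in I_0$. Hence $J\supsetneq I$ and $q_J<q_I$. Moreover,
$I\subseteq J_1$ because $k\in I\cap J_1$, so $l\in J_1$ and $q_J\in x^l$. This
proves both $q_I\notin x^k$ and $x^k\cap(-\infty,q_I)\subseteq x^l$.
\end{proof}

\section{Consequences for embeddability into $\Baire$}\label{s:con}

\begin{proof}[Proof of Theorem \ref{main}]
(1) For an $\RR$-special tree, combine Lemma \ref{code} with Main Lemma \ref{ML}.
A $\iK(\RR)$-special tree is $\RR$-special by the usual argument: if
$\{U_n : n\in\NN\}$ is a base of $\RR$, then
$K\mapsto\sum_{U_n\cap K=\emptyset}2^{-n}$ embeds $\iK(\RR)$ into $\RR$.

(2) This is a special case of (1).

(3) The condition is necessary by Kuratowski's theorem. Conversely, let
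$\om_1,\om_1^*\nemb\LL$, and let $\TT$ be a partition tree of $\LL$. Baumgartner,
Malitz and Reinhardt \cite{BM} proved from Martin's Axiom that a tree of size
less than $2^\om$ without uncountable chains is $\QQ$-special. By (1), it
suffices to verify these two hypotheses for $\TT$.

Each node is a singleton or separates a pair of points, so $|\TT|<2^\om$. Suppose
that $(I^\al)_{\al<\om_1}$ is a chain with $I^\al$ on level $\al$, and pick
$l_\al\in I^\al\setminus I^{\al+1}$. Each $l_\al$ lies to the left or to the
right of the whole of $I^{\al+1}$, and hence of all later $l_\beta$. One of the
two cases occurs uncountably often, which gives a copy of $\om_1$ or $\om_1^*$ in
$\LL$, a contradiction.
\end{proof}

\begin{remark}
The Main Lemma alone answers the question of Komj\'ath and Kunen. The classical
Aronszajn tree consists of well-ordered subsets of $\QQ$ under end-extension.
The relation $\prec$ is a lexicographic ordering of this tree, and a
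lexicographically ordered Aronszajn tree is an Aronszajn line (see \cite{To}).
\end{remark}

\begin{remark}
A separate result, \cite[Theorem 4.1]{ES}, shows in $ZFC$ that the equivalence in
(3) fails for some order of size $2^\om$. We do not simplify that argument, but
recall it for completeness. Fix a linear order $\lhd$ on $\Baire$ isomorphic to
$\RR$. Let $\LL$ consist of the sequences of countable ordinal length that are
strictly increasing in the pointwise order of $\Baire$. Order it
lexicographically by $\lhd$, with each sequence preceding its extensions. Then
$|\LL|=2^\om$. An embedding $\varphi\colon\LL\to\Baire$ would give the strictly
increasing $\om_1$-sequence $f_\al=\varphi((f_\beta)_{\beta<\al})$, contrary to
Kuratowski's theorem.

Suppose that $(l_\eta)_{\eta<\om_1}$ is strictly monotone in $\LL$. By induction
on $\al<\om_1$, the value $l_\eta(\al)$ is defined and constant for large $\eta$.
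Indeed, the $l_\eta$ eventually share their first $\al$ terms, and at most one of
them ends there. From some index on $l_\eta(\al)$ is therefore defined and weakly
$\lhd$-monotone, so it is eventually constant. These eventual values form a
strictly increasing $\om_1$-sequence in $\Baire$, again a contradiction.
\end{remark}

\section{The universal order}\label{s:univ}

The order $\UU$, denoted by $([0,1]^{<\om_1}_{\searrow0},<_{altlex})$ in
\cite{EV}, consists of the strictly decreasing transfinite sequences
$a=(a_\al)_{\al\le\xi}$ in $[0,1]$ with last term $0$. If $a$ and $b$ first
differ at $\delta$ and $a_\delta<b_\delta$, then $a<b$ when $\delta$ is even and
$b<a$ when $\delta$ is odd. (The parity of $\gamma+n$, where $\gamma$ is zero or
a limit, is that of $n$.) Together with the Main Lemma, the next theorem shows
that $\UU$ is represented by characteristic functions in $\Baire$. It replaces
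the construction of \cite[Section 3.2]{EV}.

\begin{theorem}\label{univ}
$\UU\emb\WW$.
\end{theorem}

\begin{proof}
For $a\in\UU$ and $s>0$ let $\rho_a(s)$ be the least $\al$ with $a_\al<s$, and
put
\[
y^a=\{-s : s\in\QQ,\ s>0,\ \rho_a(s)\text{ is odd}\}.
\]
Along an increasing sequence of positive rationals the ordinals $\rho_a(s)$ are
nonincreasing, hence eventually constant. Thus $y^a$ is tame.

Suppose that $a$ and $b$ first differ at $\delta$, with $a_\delta<b_\delta$. As
$b_\delta>0$, the term $b_{\delta+1}$ exists. Choose a rational $t$ with
$\max(a_\delta,b_{\delta+1})<t<b_\delta$. For $s>b_\delta$ we have
$\rho_a(s)=\rho_b(s)$, while for $t\le s\le b_\delta$ we have $\rho_a(s)=\delta$
and $\rho_b(s)=\delta+1$. Hence $-t$ witnesses $y^a\prec y^b$ if $\delta$ is
even, and $y^b\prec y^a$ if $\delta$ is odd.
\end{proof}

\section{An open question}\label{s:open}

By \cite[Theorem 3.1]{EV} we have $\Baire\emb\UU$. Combining this with Theorem
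\ref{univ} and the Main Lemma, a linear order embeds into $\Baire$ iff it embeds
into $\WW$. So the solution of Problem \ref{p:L} can also be stated in terms of
tame sets. The proof of $\Baire\emb\UU$ in \cite{EV} relies on the
Kechris--Louveau expansion of a bounded Baire class 1 function into a transfinite
alternating series.

\begin{question}
Is there a direct construction of an embedding of $\Baire$ into $\WW$ that avoids
this expansion?
\end{question}

\begin{thebibliography}{9}

\bibitem{BM} J.~Baumgartner, J.~Malitz and W.~Reinhardt, Embedding trees in the
rationals, \textit{Proc. Nat. Acad. Sci. U.S.A.} \textbf{67} (1970), 1748--1753.

\bibitem{ES} M.~Elekes and J.~Stepr\=ans, Chains of Baire class 1 functions and
various notions of special trees, \textit{Israel J. Math.} \textbf{151} (2006),
179--187; arXiv:1109.5283.

\bibitem{EV} M.~Elekes and Z.~Vidny\'anszky, Characterization of order types of
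pointwise linearly ordered families of Baire class 1 functions,
\textit{Adv. Math.} \textbf{307} (2017), 559--597; arXiv:1410.8362.

\bibitem{Ha} F.~Hausdorff, \textit{Grundz\"uge der Mengenlehre}, Veit, Leipzig,
1914.

\bibitem{Ko} P.~Komj\'ath, Ordered families of Baire-2-functions,
\textit{Real Anal. Exchange} \textbf{15} (1989/90), 442--444.

\bibitem{Kur} K.~Kuratowski, \textit{Topology}, Vol.~I, Academic Press, 1966.

\bibitem{To} S.~Todor\v{c}evi\'c, Trees and linearly ordered sets, in:
\textit{Handbook of Set-Theoretic Topology}, North-Holland, 1984, 235--293.

\bibitem{To2} S.~Todor\v{c}evi\'c, Representing trees as relatively compact
subsets of the first Baire class, \textit{Bull. Cl. Sci. Math. Nat. Sci. Math.}
\textbf{30} (2005), 29--45.

\end{thebibliography}

\end{document}
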